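\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\indic}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{Two-Sample Dirichlet Mean Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exact distribution theory of the Dirichlet process is largely a
theory of linear functionals of one process. Comparing two populations
leads instead to double integrals $\iint k\,dP\,dQ$ against two
independent Dirichlet processes, the basic example being Ferguson's
random probability that $X>Y$. We prove two results about them. First,
under a total positivity condition on $k$, the double integral has the
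law of an ordinary Dirichlet mean whose order is the smaller of the two
total masses. The recently proved closure of Dirichlet means under sums
and non-negative products is the bilinear case. The theorem also covers
the Mann--Whitney, probit, logistic and stop-loss kernels, and yields
unimodality and new generalized gamma convolutions. Second, we find the
exact law of Ferguson's functional for arbitrary base measures and total
masses, and determine which base measures give the same law. We apply
the results to the Bayesian bootstrap and to the signed rank functional.
\end{abstract}

\section{Introduction}
This paper extends the theory of Dirichlet means from one sample to two.
Let $P_\theta$ and $Q_\tau$ be independent Dirichlet processes on the real
line, with total masses $\theta,\tau>0$ and base distributions $F_X,F_Y$.
We study
\begin{equation}\label{W}
W_k=\iint k(x,y)\,P_\theta(dx)\,Q_\tau(dy).
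\end{equation}
For a large class of kernels we show that $W_k$ is distributed as a
linear functional of a single Dirichlet process. For
$k(x,y)=\indic(x>y)$ we also compute its law. The proofs rest on the two
operations studied by James~\cite{James}, exponential tilting and beta
scaling, and on the independence properties of the gamma process. The
next section gives the background, and section~\ref{sec:outline}
summarizes the results.

\subsection{Background and motivation}
The Dirichlet process~\cite{Ferguson} with parameters $(\theta,F)$ is the
normalization of a gamma process with shape measure $\theta F$. It is
independent of the total mass of that gamma process. Its mean
$M_\theta(F)$, a \emph{Dirichlet mean of order $\theta$}, exists when
$\int\log(1+|x|)F(dx)<\infty$. The identity of Cifarelli and
Regazzini~\cite{CR} (see~\cite{LR} for the whole line) reads
\begin{equation}\label{CR}
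\E[(z-M_\theta(F))^{-\theta}]
=\exp\Big(-\theta\int\log(z-x)F(dx)\Big),\qquad \im z>0.
\end{equation}
If $F$ lives on $[0,\infty)$ and $G_\theta$ is an independent
gamma$(\theta,1)$ variable, an equivalent form is, for $\lambda\ge0$,
\begin{equation}\label{CR2}
\E[e^{-\lambda G_\theta M_\theta(F)}]=\E[(1+\lambda M_\theta(F))^{-\theta}]
=\exp\Big(-\theta\int\log(1+\lambda x)F(dx)\Big).
\end{equation}
Thus $G_\theta M_\theta(F)$ is a generalized gamma convolution (GGC), and
in particular is infinitely divisible; see~\cite{BondBook,JRY}.

James~\cite{James} asked how different Dirichlet means are related, and
identified two operations that carry one to another.
Bondesson~\cite{Bond15} later proved that GGC variables are closed under
independent products, and their powers are treated in~\cite{Sjodin,WY}.
The result closest to ours is that of Mergny~\cite{Mergny}, who proved
that Dirichlet means of a fixed order are closed under additive and
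Mellin convolution. This settled the positivity conjecture for the
high-temperature convolution of random matrix theory.

Sums and products are the cases of~(\ref{W}) in which each process enters
only through its mean. The functionals used to compare two populations
are usually not of this kind. Ferguson~\cite{Ferguson} already considered
\begin{equation}\label{MW}
W=\iint\indic(x>y)\,P_\theta(dx)\,Q_\tau(dy),
\end{equation}
the Mann--Whitney parameter or area under the ROC curve, and found its
Bayes estimate. Since Dirichlet priors are conjugate, a formula for the
law of $W$ valid for all parameters also gives its posterior law. In
applications that law is simulated~\cite{GGR,BMRZ}, and we know of no
earlier general formula for it. Exact results for another nonlinear
functional, the variance, can be found in~\cite{CM,DF}. For finitely
supported base measures, expectations of functions of $W_k$ are the double
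averages of Carlson~\cite{Carlson}.

\subsection{Outline and summary of results}\label{sec:outline}
Section~\ref{sec:prelim} collects some tools. Section~\ref{sec:kernel}
defines \emph{comparison kernels}. Theorem~\ref{main} shows that for every
such kernel, and all base distributions for which the integral exists,
$W_k$ is a Dirichlet mean of order $\min(\theta,\tau)$. The proof tilts the
two processes alternately and follows the resulting Markov chain into the
complex plane.

Section~\ref{sec:gauss} concerns~(\ref{MW}). Theorem~\ref{gauss} is a
two-sample counterpart of~(\ref{CR2}). For continuous base distributions
and $c>\theta+\tau$ it reads
$$
\E[{}_2F_1(\theta,\tau;c;W)]=\exp\Big(\theta\tau\iint_{x>y}
\psi'\big(c-\theta[1-F_X(x)]-\tau F_Y(y)\big)F_X(dx)F_Y(dy)\Big),
$$
where $\psi=\Gamma'/\Gamma$. Theorem~\ref{invert} inverts this identity, and
Proposition~\ref{classify} decides when two pairs of base distributions
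give the same law. Section~\ref{sec:ex} contains examples, including an
elementary formula for the Bayesian bootstrap. Section~\ref{sec:signed}
reduces the signed rank functional of one Dirichlet process
to~(\ref{MW}).

\subsection{Preliminaries}\label{sec:prelim}
We write $\beta_{a,b}$ for a beta$(a,b)$ variable and
$(a)_n=\Gamma(a+n)/\Gamma(a)$. Beta and gamma factors are independent of
whatever they multiply, and complex powers are principal.

Let $D$ be a Dirichlet$(\theta_1,\dots,\theta_m)$ vector, let
$\theta=\sum\theta_i$, and let $r\in(0,\infty)^m$. Integrating the joint
density of independent variables $G_{\theta_i}/r_i$ along rays gives the
finite form of exponential tilting:
\begin{equation}\label{tilt}
\E[(D\cdot r)^{-\theta}]=\prod_i r_i^{-\theta_i}.
\end{equation}
The same calculation shows that the law of $D$ reweighted by
$(D\cdot r)^{-\theta}$ is the law of $(G_{\theta_i}/r_i)_i$ normalized to
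have sum one. The next lemma reverses the beta scaling
of~\cite[Theorem 2.1]{James}.

\begin{lem}\label{unscale}
Let $0\le V\le1$ and $0<\kappa<\theta$. If
$\beta_{\kappa,\theta-\kappa}V\overset d=M_\theta(H)$ with $H$ on $[0,1]$,
then $V\overset d=M_\kappa(H')$ for some $H'$ on $[0,1]$.
\end{lem}
\begin{proof}
Since $G_\theta\beta_{\kappa,\theta-\kappa}\overset d=G_\kappa$,
$$
\exp\Big(-\theta\int\log(1+\lambda h)H(dh)\Big)
=\E[(1+\lambda V)^{-\kappa}]\ge(1+\lambda)^{-\kappa}.
$$
Take logarithms, divide by $\log\lambda$ and let $\lambda\to\infty$. This
gives $\theta H((0,1])\le\kappa$. Set $H'=(\theta/\kappa)H$ on $(0,1]$ and
put the remaining mass at $0$. By~(\ref{CR2}), $V$ and $M_\kappa(H')$ have
the same moments.
\end{proof}

\begin{lem}\label{closed}
If $\kappa_N\to\kappa>0$ and $M_{\kappa_N}(H_N)\to V$ in law, then $H_N$
converges weakly to a distribution $H$, and $V\overset d=M_\kappa(H)$.
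\end{lem}
\begin{proof}
The transforms~(\ref{CR}) have no zeros and converge locally uniformly to
$S(z)=\E[(z-V)^{-\kappa}]$. By dominated convergence,
$(\ii y)^\kappa S(\ii y)\to1$ and $(\ii y)^{\kappa+1}S'(\ii y)\to-\kappa$ as
$y\to\infty$. Hence $S$ has no zeros, by Hurwitz's theorem. The function
$$
C(z)=-\frac{S'(z)}{\kappa S(z)}=\lim_N\int\frac{H_N(dx)}{z-x}
$$
satisfies $\im C\le0$ and $\ii yC(\ii y)\to1$. It is therefore the Cauchy
transform of a probability measure $H$, and $H_N\to H$. Integrating the
derivative of $\log(y^\kappa|S(\ii y)|)$ over $(1,\infty)$ gives
$$
\frac\kappa2\int\log(1+x^2)H(dx)=-\log|S(\ii)|<\infty.
$$
So $M_\kappa(H)$ exists. Its transform has the same logarithmic derivative
as $S$ and the same behaviour at $\ii\infty$, so it equals $S$. Finally $S$
determines the law of $V$, since it is a constant multiple of
$\int_0^\infty t^{\kappa-1}e^{\ii tz}\E[e^{-\ii tV}]dt$.
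\end{proof}

\begin{lem}\label{approx}
Let $k$ be bounded and Borel. Replace one or both of $F_X,F_Y$ by the
empirical distribution of $N$ independent draws from it. For almost every
sequence of draws, the law of the resulting functional~(\ref{W}) converges
to that of $W_k$.
\end{lem}
\begin{proof}
By the P\'olya urn description of sampling from a Dirichlet process,
$\E[W_k^n]$ is a finite linear combination of integrals of bounded Borel
functions against measures $F_X^{\otimes a}\otimes F_Y^{\otimes b}$. The
coefficients depend only on $n,\theta,\tau$. After the replacement these
integrals are bounded $V$-statistics, which converge almost surely. Thus
all moments converge.
\end{proof}

\section{Comparison Kernels}\label{sec:kernel}
Let $I,J$ be intervals. We call a Borel function
$k:I\times J\to\mathbb R$ a \emph{comparison kernel} if it is
non-decreasing in $x$, non-increasing in $y$, and
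\begin{equation}\label{TP}
[k(x,y)-z][k(x',y')-z]\ge[k(x,y')-z][k(x',y)-z]
\end{equation}
whenever $x<x'$, $y<y'$ and $z$ is a value of $k$. The difference of the
two sides is affine in $z$. So if $0\le k\le1$, condition~(\ref{TP}) holds
as soon as $k$ and $1-k$ are TP$_2$, that is, have non-negative
$2\times2$ minors. Recall that $h(x-y)$ is TP$_2$ when $h\ge0$ is
log-concave. The following are therefore comparison kernels.
\begin{enumerate}
\item[(a)] $h(x-y)$, where $h:\mathbb R\to[0,1]$ is non-decreasing and both
$h$ and $1-h$ are log-concave. This includes $\indic(x>y)$, its version
with ties counted as $1/2$, and the normal and logistic distribution
functions of $x-y$.
\item[(b)] $h(x-y)$, where $h\ge0$ is non-decreasing, log-concave and
convex, for instance $(x-y)_+^p$ with $p\ge1$. Log-concavity
gives~(\ref{TP}) at $z=0$, and convexity makes the coefficient of $z$
non-negative.
\item[(c)] $x-y$ on $\mathbb R^2$, and $-xy$ on
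$[0,\infty)\times(-\infty,0]$. These give the sums and non-negative
products of Dirichlet means covered by~\cite{Mergny}.
\end{enumerate}

\begin{thm}\label{main}
Let $k$ be a comparison kernel, let $F_X,F_Y$ be distributions on $I,J$,
and suppose that~(\ref{W}) converges absolutely almost surely. Put
$\kappa=\min(\theta,\tau)$.
\begin{enumerate}
\item[(i)] $W_k\overset d=M_\kappa(H)$ for a distribution $H$ on the closed
convex hull of the range of $k$.
\item[(ii)] The same holds with any order $\sigma\in(0,\kappa)$ in place of
$\kappa$.
\item[(iii)] If $k\ge0$, then $G_\sigma W_k$ is GGC for every
$\sigma\in(0,\kappa]$.
\item[(iv)] If $\kappa\ge2$, then $W_k$ is unimodal.
\end{enumerate}
\end{thm}

We begin with the finite case. Let $K=(k_{ij})$ be an $m\times n$ matrix
with entries in $[0,1]$, non-decreasing in $i$ and non-increasing in $j$,
such that $(k_{ij})$ and $(1-k_{ij})$ are TP$_2$. Call such a matrix
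\emph{admissible}. Transposing $K$ and reversing both orders gives another
admissible matrix. For $\omega\in\mathbb C\setminus(-\infty,0]$ define
$$
Z_{ij}=1-k_{ij}+\omega k_{ij}.
$$
For $0<\varphi<\pi$, call a complex vector $q$ \emph{$\varphi$-ordered} if
$q_j=|q_j|e^{\ii t_j}\ne0$ with $t_1\le\dots\le t_n\le t_1+\varphi$.

\begin{lem}\label{sector}
Let $K$ be admissible, let $\arg\omega=\varphi\in(0,\pi)$, and let $q$ be
$\varphi$-ordered. Then $Zq$ is $\varphi$-ordered. Moreover each ratio
$\omega(Kq)_i/(Zq)_i$ has non-negative imaginary part and modulus at most
$1/\cos(\varphi/2)$.
\end{lem}
\begin{proof}
Rotate $q$ so that $t_1=0$, and take arguments in $[0,2\pi)$. If $f\ne0$ is
a non-negative vector, then $f\cdot q\ne0$ and
$0\le\arg(f\cdot q)\le\varphi$. For two such vectors,
$$
\im\big[\overline{(f\cdot q)}\,(g\cdot q)\big]
=\sum_{j<l}(f_jg_l-f_lg_j)|q_jq_l|\sin(t_l-t_j).
$$
Consequently
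\begin{equation}\label{order}
f_jg_l\ge f_lg_j\text{ for all }j<l\quad\Longrightarrow\quad
\arg(f\cdot q)\le\arg(g\cdot q).
\end{equation}
Write $k_i$ for the $i$th row of $K$ and $r=Zq$. Vanishing terms are to be
omitted from the inequalities between arguments below.

Fix $i$, and put $a=k_i\cdot q$ and $b=(1-k_i)\cdot q$. These are not both
zero. The row $k_i$ is non-increasing, so~(\ref{order}) gives
$\arg a\le\arg b$. Hence
$$
\arg b\le\varphi\le\arg(\omega a)\le\arg b+\varphi.
$$
It follows that $r_i=b+\omega a$ has modulus at least
$(|b|+|\omega a|)\cos(\varphi/2)>0$, and argument between those of $b$ and
$\omega a$. This proves the claims about the ratio.

Now let $i<i'$, keep $a=k_i\cdot q$, and put
$$
d=(k_{i'}-k_i)\cdot q,\qquad c=(1-k_{i'})\cdot q.
$$
If $d=0$ then $r_i=r_{i'}$. Otherwise the two TP$_2$ conditions
and~(\ref{order}) give $\arg a\le\arg d\le\arg c$. Therefore
$$
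\arg d\le\arg c\le\varphi\le\arg(\omega a)\le\arg(\omega d)=\arg d+\varphi,
$$
so $c+\omega a=(\alpha+\alpha'\omega)d$ for some $\alpha,\alpha'\ge0$. Then
\begin{align*}
r_i&=d+c+\omega a=\big((\alpha+1)+\alpha'\omega\big)d,\\
r_{i'}&=c+\omega a+\omega d=\big(\alpha+(\alpha'+1)\omega\big)d.
\end{align*}
Both arguments lie in $[\arg d,\arg d+\varphi]\subset[0,2\pi)$, and
$0\le\arg r_{i'}-\arg r_i\le\varphi$. Thus $r$ is $\varphi$-ordered.
\end{proof}

\begin{prop}\label{finite}
Let $K$ be admissible. Let $p,q$ be independent Dirichlet vectors with
parameters $(\theta_i)$ and $(\tau_j)$, where
$\sum\theta_i=\sum\tau_j=\theta$. Then $p\cdot Kq\overset d=M_\theta(H)$ for
some $H$ on $[0,1]$.
\end{prop}
\begin{proof}
For $\omega>0$, formula~(\ref{tilt}) gives
$$
\Phi(\omega):=\E[(p\cdot Zq)^{-\theta}]=\E\Big[\prod_i(Zq)_i^{-\theta_i}\Big].
$$
Let $\pi_\omega$ be the law of $(p,q)$ reweighted by
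$(p\cdot Zq)^{-\theta}$. Differentiating,
\begin{equation}\label{g}
g(\omega):=-\frac{\omega\Phi'(\omega)}{\Phi(\omega)}
=\int T_\omega(q)\,d\pi_\omega,\qquad
T_\omega(q)=\sum_i\theta_i\frac{\omega(Kq)_i}{(Zq)_i}.
\end{equation}
In particular $0\le g\le\theta$. Note that $T_\omega$ is unchanged when $q$
is multiplied by a non-zero scalar.

Start from $q^{(0)}=(1,\dots,1)$ and, using independent gamma variables,
set
\begin{equation}\label{chain}
p^{(N)}_i=\frac{G^{(N)}_{\theta_i}}{(Zq^{(N-1)})_i},\qquad
q^{(N)}_j=\frac{\tilde G^{(N)}_{\tau_j}}{(Z^{\mathsf T}p^{(N)})_j},\qquad
g_N(\omega)=\E[T_\omega(q^{(N)})].
\end{equation}
First let $\omega>0$. Both total masses equal $\theta$. So by the statement
following~(\ref{tilt}), the normalized vectors in~(\ref{chain}) form the
Gibbs sampler for $\pi_\omega$. On the product of the simplices,
$p\cdot Zq$ lies between $1$ and $\omega$. Hence each update has density at
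least $\min(\omega,1/\omega)^\theta$ with respect to the corresponding
Dirichlet law. By Doeblin's condition the chain converges in total
variation, and $g_N(\omega)\to g(\omega)$.

Now run~(\ref{chain}) with $\arg\omega=\varphi\in(0,\pi)$. Suppose that
$q^{(N-1)}$ is $\varphi$-ordered, as $q^{(0)}$ is. By Lemma~\ref{sector},
$p^{(N)}$ is well defined, and is $\varphi$-ordered when read backwards.
The lemma applied to the transposed and reversed matrix shows that
$Z^{\mathsf T}p^{(N)}$ is also $\varphi$-ordered when read backwards. Hence
$q^{(N)}$ is $\varphi$-ordered. By induction no denominator vanishes, and
$$
\im T_\omega(q^{(N)})\ge0,\qquad |T_\omega(q^{(N)})|\le\theta/\cos(\varphi/2).
$$
The lower half-plane is handled by conjugation.

Thus the $g_N$ are holomorphic on $\mathbb C\setminus(-\infty,0]$ and
locally bounded uniformly in $N$. By Vitali's theorem $g$ extends
holomorphically to this domain, with $\im g\ge0$ on the upper half-plane.
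A non-negative function on $(0,\infty)$ with such an extension has the
form
$$
g(\omega)=a_0+a_1\omega+\int_{(0,\infty)}\frac{\omega}{\omega+t}\,\nu(dt)
$$
with $a_0,a_1\ge0$ and $\nu$ a positive measure~\cite[Theorem 6.2]{SSV}.
The bound $g\le\theta$ forces $a_1=0$ and
$a_0+\nu((0,\infty))\le\theta$. Let $\theta H$ consist of the image of
$\nu$ under $h=1/(1+t)$, an atom $a_0$ at $1$, and the remaining mass at
$0$. Then
$$
g(\omega)=\theta\int\frac{\omega h}{1-h+\omega h}\,H(dh).
$$
Integrating~(\ref{g}) from $1$ to $1+\lambda$ gives
$$
\E[(1+\lambda\,p\cdot Kq)^{-\theta}]=\Phi(1+\lambda)
=\exp\Big(-\theta\int\log(1+\lambda h)H(dh)\Big).
$$
Comparison with~(\ref{CR2}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Suppose first that $F_X,F_Y$ have finite supports. The case where $k$
is constant on their product is trivial. Otherwise, since Dirichlet means
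commute with affine maps, we may assume that its minimum there is $0$ and
its maximum is $1$. By~(\ref{TP}) at these two values, the matrix of $k$
is admissible. If $\theta=\tau$, Proposition~\ref{finite} applies.

If $\theta\neq\tau$, transposing and reversing lets us assume
$\theta<\tau$. Add a first row of zeros, with Dirichlet parameter
$\tau-\theta$. The matrix remains admissible, because the new minors are
$0$ and $k_{ij}-k_{il}\ge0$ for $j<l$. The masses are now equal, and the
functional has become $\beta_{\theta,\tau-\theta}W_k$.
Proposition~\ref{finite} and Lemma~\ref{unscale} give the claim.

If $I,J$ are compact then $k$ is bounded, by monotonicity, and the claim
for arbitrary $F_X,F_Y$ follows from Lemmas~\ref{approx}
and~\ref{closed}. In general, take compact intervals $I_N\uparrow I$ and
$J_N\uparrow J$. The normalized restrictions of $P_\theta,Q_\tau$ to them
are independent Dirichlet processes whose masses tend to $\theta,\tau$.
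Their functionals converge to $W_k$ almost surely, and Lemma~\ref{closed}
applies again. The statement about the support of $H$ passes to these weak
limits.

(ii) Let $H$ live on $[0,1]$. Then
$\beta_{\sigma,\kappa-\sigma}M_\kappa(H)$ is of the form~(\ref{W}), with
kernel $-xy$ on $[0,1]\times[-1,0]$ and both masses equal to $\kappa$. By
(i) and Lemma~\ref{unscale}, $M_\kappa(H)$ is a Dirichlet mean of order
$\sigma$. Affine maps extend this to compactly supported $H$. Truncation
and Lemma~\ref{closed} extend it to all $H$.

(iii) This follows from (i), (ii) and~(\ref{CR2}).

(iv) We have $W_k\overset d=M_2(H)$ for some $H$. If $H$ has compact support
and a bounded density, the density of $M_2(H)$ at $x$ is, by~\cite{CR},
$$
\frac1\pi\int_{-\infty}^x\sin(2\pi H(t))
\exp\Big(-2\int\log|t-h|\,H(dh)\Big)dt.
$$
The integrand is non-negative while $H(t)\le1/2$ and non-positive
afterwards, so the law is unimodal. Any $M_2(H)$ is a weak limit of such
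means, obtained by truncating and smoothing $H$. Weak limits preserve
unimodality, point masses being counted as unimodal.
\end{proof}

\begin{rem}
Obtaining analytic information from an iteration that preserves a complex
domain is an old idea; compare Heilmann and Lieb~\cite{HL}. For the
indicator kernel, (i) can also be reached by removing atoms one at a time
and combining beta scaling with the product theorem. That argument needs
a constant row or column at every stage, which a general comparison kernel
does not have.
\end{rem}

\begin{rem}
If one formally sets $m=n$ and $\theta_i=\tau_j=-1$, then $\Phi$ becomes the
permanent of $Z$ divided by $n!$, and the conclusion of
Proposition~\ref{finite} becomes the reality of its zeros. This is a case
of the monotone column permanent theorem of Br\"and\'en, Haglund, Visontai
and Wagner~\cite{BHVW}, which suggested Theorem~\ref{main}. Their theorem
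needs only monotonicity in $i$. Its proof uses the linearity of the
permanent in each column, which is lost for positive masses. We have not
been able to decide whether~(\ref{TP}) can be dropped from
Theorem~\ref{main}.
\end{rem}

\section{Gauss Summation}\label{sec:gauss}
We now compute the law of the functional $W$ in~(\ref{MW}). The base
distributions are arbitrary and may have atoms, as they do a posteriori.
For $0<v<\tau$, let $y_v$ be the quantile of $F_Y$ at level $v/\tau$, and put
\begin{equation}\label{eta}
u(v)=\theta F_X((y_v,\infty)),\qquad \eta(v)=\tau-v-u(v).
\end{equation}
Thus $u$ is non-increasing, and its distribution under the uniform law on
$(0,\tau)$ is that of $\theta[1-F_X(Y)]$, where $Y$ has law $F_Y$. Also
$-\theta\le\eta\le\tau$. Define
\begin{equation}\label{Lambda}
\Phi(t)=\E[(1-W+tW)^{-\theta}],\qquad
\Lambda(s)=\Gamma(\tau)\exp\Big(-\int_0^\tau\psi(s+\eta(v))\,dv\Big).
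\end{equation}

\begin{thm}\label{gauss}
For all $\theta,\tau>0$ and all $F_X,F_Y$ the following hold.
\begin{enumerate}
\item[(i)] For $c>\theta+\tau$,
$$
\E[{}_2F_1(\theta,\tau;c;W)]
=\exp\Big(\int_0^\tau\!\!\int_0^{u(v)}\psi'(c-r-v)\,dr\,dv\Big).
$$
\item[(ii)] For $s>\theta$,
$$
\int_0^1t^{s-1}(1-t)^{\tau-1}\Phi(t)\,dt=\Lambda(s).
$$
\end{enumerate}
\end{thm}
\begin{proof}
Suppose first that $F_Y$ is supported on $y_1<\dots<y_l$. Put
$\tau_j=\tau F_Y(\{y_j\})$ and $u_j=\theta F_X((y_j,\infty))$. Let $\gamma$
be a gamma process with shape measure $\theta F_X$, and let
$S_j=\gamma((y_j,\infty))$. With independent gamma variables $G_{\tau_j}$,
set
$$
V=\sum_{j=1}^lG_{\tau_j}S_j,\qquad
R_c(V)=\sum_{n\ge0}\frac{\E[V^n]}{n!\,(c)_n}.
$$
Since $V\overset d=G_\theta G_\tau W$, the left side of (i) equals $R_c(V)$.

We evaluate $R_c(V)$ by removing one term at a time. If $u_1=0$, both
sides of (i) equal $1$. Otherwise let $V_1=V-G_{\tau_1}S_1$. The normalized
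restriction of $\gamma$ to $(y_1,\infty)$ is independent of its total mass
$S_1$. Hence $S_1$, $G_{\tau_1}$ and $V_1/S_1$ are independent. Expanding
$V=S_1(G_{\tau_1}+V_1/S_1)$ gives
$$
\frac{\E[V^N]}{N!}=(u_1)_N\sum_{m+n=N}\frac{(\tau_1)_m}{m!}\,
\frac{\E[V_1^n]}{n!\,(u_1)_n}.
$$
All terms are non-negative. Rearranging and applying Gauss's summation
theorem, we obtain
\begin{align*}
R_c(V)&=\sum_{n\ge0}\frac{\E[V_1^n]}{n!\,(c)_n}\;{}_2F_1(u_1+n,\tau_1;c+n;1)\\
&=\sum_{n\ge0}\frac{\E[V_1^n]}{n!\,(c)_n}\,
\frac{\Gamma(c+n)\Gamma(c-u_1-\tau_1)}{\Gamma(c-u_1)\Gamma(c+n-\tau_1)}\\
&=\frac{\Gamma(c)\Gamma(c-u_1-\tau_1)}{\Gamma(c-u_1)\Gamma(c-\tau_1)}\,
R_{c-\tau_1}(V_1).
\end{align*}
The logarithm of the last gamma quotient is
$\int_0^{\tau_1}\int_0^{u_1}\psi'(c-r-v)\,dr\,dv$. The variable $V_1$ has
the same form as $V$, with one term fewer and $\tau$ replaced by
$\tau-\tau_1$. Since $R_c(0)=1$, (i) follows by induction.

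For general $F_Y$, replace it by empirical distributions. The left side of
(i) converges by Lemma~\ref{approx}, because ${}_2F_1(\theta,\tau;c;\cdot)$
is continuous on $[0,1]$. The empirical laws of $\theta[1-F_X(Y)]$ converge
weakly, almost surely. Hence the associated monotone functions converge to
$u$ almost everywhere, and the right side converges too.

For (ii), put $c=s+\tau$. Euler's integral gives
$$
{}_2F_1(\theta,\tau;c;W)=\frac{\Gamma(s+\tau)}{\Gamma(s)\Gamma(\tau)}
\int_0^1t^{s-1}(1-t)^{\tau-1}(1-W+tW)^{-\theta}dt.
$$
Carrying out the integration over $r$ shows that the right side of (i)
equals $\Gamma(s+\tau)\Lambda(s)/[\Gamma(s)\Gamma(\tau)]$. Now take
expectations.
\end{proof}

\begin{rem}
When $W=1$, statement (i) is Gauss's theorem itself. For negative integer
masses it formally becomes the factorization theorem for rook polynomials
of Ferrers boards, due to Goldman, Joichi and White~\cite{GJW}, which is
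how we were led to it. Haglund~\cite{Haglund} developed the connection
between that theorem and hypergeometric series.
\end{rem}

\subsection{Inversion and identities in law}
Let $L$ be the boundary of the set of points within distance $1$ of
$(-\infty,\theta]$, traversed counterclockwise.

\begin{thm}\label{invert}
\begin{enumerate}
\item[(i)] For $0<|t|<1$ and $|\arg t|<\pi$,
$$
\Phi(t)=\frac{(1-t)^{1-\tau}}{2\pi\ii}\int_Lt^{-s}\Lambda(s)\,ds.
$$
\item[(ii)] If $w\in(0,1)$ is not an atom of $W$, then, as an improper
integral,
$$
\mathbb P(W\le w)=\frac12-\frac1\pi\int_0^\infty
\im\Big[(1+\ii\lambda w)^{-\theta}\,
\Phi\Big(\frac{1-\ii\lambda(1-w)}{1+\ii\lambda w}\Big)\Big]\frac{d\lambda}{\lambda}.
$$
For $w>1/2$, the values of $\Phi$ required here are given by (i).
\item[(iii)] The same formulae hold for $1-W$, with $\eta$ replaced by
$\tau-\theta-\eta$. This covers $w<1/2$.
\end{enumerate}
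\end{thm}
\begin{proof}
By Stirling's formula and the reflection formula, $\psi(s)=\log|s|+O(1)$
uniformly at distance at least $1$ from $(-\infty,0]$. So $\Lambda$ is
holomorphic and $O(|s|^{-\tau})$ on and outside $L$. The integral
$f(t)=(2\pi\ii)^{-1}\int_Lt^{-s}\Lambda(s)ds$ is therefore holomorphic in the
slit disc. For real $\sigma>\theta+1$, Fubini's theorem and Cauchy's formula
outside $L$ give
$$
\int_0^1t^{\sigma-1}f(t)\,dt=\frac1{2\pi\ii}\int_L\frac{\Lambda(s)}{\sigma-s}\,ds
=\Lambda(\sigma).
$$
By Theorem~\ref{gauss}(ii) and uniqueness of Mellin transforms, (i) holds
on $(0,1)$. It extends to the slit disc by analytic continuation.

The bracket in (ii) equals $\E[(1-\ii\lambda(W-w))^{-\theta}]$, the
characteristic function of $G_\theta(W-w)$. So (ii) is the Gil-Pelaez
inversion formula at $0$; this device was used for Dirichlet means
in~\cite{RGN}. The argument of $\Phi$ has modulus less than $1$ when
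$w>1/2$.

For (iii), the proof of Theorem~\ref{gauss} applies equally to
$\indic(x\ge y)$, with closed half-lines in~(\ref{eta}). After reflecting
both processes, $1-W$ is a functional of that type. The function $u(v)$
becomes $\theta-u(\tau-v)$, so $\eta(v)$ becomes $\tau-\theta-\eta(\tau-v)$.
\end{proof}

A Dirichlet mean of given order determines its base distribution. In
contrast, many pairs $(F_X,F_Y)$ give the same $W$, and we can say exactly
which.

\begin{prop}\label{classify}
Fix $\theta$ and $\tau$. Two pairs of base distributions give the same law
for $W$ if and only if their functions $\eta$ have the same distribution
under Lebesgue measure on $(0,\tau)$.
\end{prop}
\begin{proof}
By Theorem~\ref{gauss}(ii), the law of $W$ and the function $\Lambda$
determine each other. The distribution of $\eta$ clearly determines
$\Lambda$. Conversely, for $s>\theta$,
$$
-\frac{\Lambda'(s)}{\Lambda(s)}=\int_0^\infty\frac{xe^{-sx}}{1-e^{-x}}
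\Big(\int_0^\tau e^{-x\eta(v)}dv\Big)dx.
$$
Two applications of the uniqueness of Laplace transforms recover the
distribution of $\eta$.
\end{proof}

For example, if $\theta=\tau$ and $F_Y$ is continuous, the law of $W$ carries
exactly the same information as the law of $F_X(Y)-F_Y(Y)$.

\section{First Examples}\label{sec:ex}
\subsection{The Bayesian bootstrap}
Given samples $x_1,\dots,x_m$ and $y_1\le\dots\le y_n$, Rubin's Bayesian
bootstrap~\cite{Rubin} puts independent uniform Dirichlet weights on each.
This is the case where $\theta=m$, $\tau=n$ and the base distributions are
empirical. Put
$$
d_j=n-j-\#\{i:x_i>y_j\}.
$$

\begin{prop}
Let $D$ be a Dirichlet$(1,\dots,1)$ vector of length $n$. For
$t\notin(-\infty,0]$,
$$
\E[(1-W+tW)^{-m}]=\Big(\frac{\log t}{t-1}\Big)^{n-1}\E[t^{D\cdot d}]
=\frac{(n-1)!}{(t-1)^{n-1}}\,[d_1,\dots,d_n]\,t^{x},
$$
where the last factor is the divided difference of $x\mapsto t^x$.
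Moreover $W$ is a Dirichlet mean of order $\min(m,n)$, and is unimodal for
every data set with $m,n\ge2$.
\end{prop}
\begin{proof}
As $v$ runs over $(j-1,j)$, $\eta(v)$ runs over $(d_j,d_j+1)$ at unit speed.
Since $\int_a^{a+1}\psi=\log a$, formula~(\ref{tilt}) gives
$$
\Lambda(s)=\frac{(n-1)!}{\prod_j(s+d_j)}=(n-1)!\,\E[(s+D\cdot d)^{-n}]
=\int_0^1t^{s-1}(-\log t)^{n-1}\E[t^{D\cdot d}]\,dt.
$$
Theorem~\ref{gauss}(ii) and analytic continuation yield the first
equality. The second is the Hermite--Genocchi formula. The remaining
claims follow from Theorem~\ref{main}.
\end{proof}

\subsection{A common base distribution}
Let $\mathbb G_0=1/(1+e^{\pi C})$, with $C$ standard Cauchy. It is known that
$M_1(F_{\mathbb G_0})$ is uniform on $[0,1]$; see~\cite{JRY}. The next result
identifies the means of all other orders as two-sample functionals.

\begin{prop}
Let $F_X=F_Y$ be continuous. Then
$$
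\Lambda(s)=\Gamma(\tau)\Big(\frac{\Gamma(s)}{\Gamma(s+\tau-\theta)}\Big)^{\tau/(\tau-\theta)}
\quad\text{if }\tau\ne\theta,
$$
and $\Lambda(s)=\Gamma(\theta)e^{-\theta\psi(s)}$ if $\tau=\theta$. If
$\tau=\theta+1$, then $W\overset d=M_\theta(F_{\mathbb G_0})$.
\end{prop}
\begin{proof}
Here $\eta(v)=(\tau-\theta)(1-v/\tau)$, which gives the formulae for
$\Lambda$. If $\tau=\theta+1$, then $\Lambda(s)=\Gamma(\theta+1)s^{-\theta-1}$,
and so $\Phi(t)=[\log t/(t-1)]^\theta$. For a uniform variable $U$ we have
$\E[(1-U+tU)^{-1}]=\log t/(t-1)$. The last claim now follows
from~(\ref{CR2}).
\end{proof}

\section{Obtaining the law of the signed rank functional}\label{sec:signed}
Our last example is a quadratic functional of a single Dirichlet process
$P_\theta$ with base distribution $F$,
$$
S=\iint\indic(x+y>0)\,P_\theta(dx)\,P_\theta(dy).
$$
This is the parameter estimated by Wilcoxon's signed rank statistic. Its
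two copies of $P_\theta$ can be decoupled exactly. The corresponding
objects in rook theory are the shifted boards of Haglund and
Remmel~\cite{HR}.

\begin{thm}
Let $P'$ and $Q'$ be independent Dirichlet processes with shape measures
$\theta F/2$ and $(\theta F+\delta_0)/2$. Then
$$
S\overset d=\iint\indic(x+y>0)\,P'(dx)\,Q'(dy).
$$
Hence the law of $S$ is given by Theorems~\ref{gauss} and~\ref{invert}, with
masses $\theta/2$ and $(\theta+1)/2$, with $F_X=F$, and with $F_Y$ the
reflection of $(\theta F+\delta_0)/(\theta+1)$. Moreover $S$ is a Dirichlet
mean of order $\theta/2$, and is unimodal when $\theta\ge4$.
\end{thm}
\begin{proof}
First let $F$ have finite support. List its atoms $x_1,\dots,x_l$ by
increasing modulus, with the positive one first in case of a tie. Regard
the extra atom of $Q'$ as a separate point $x_0=0$. For $0\le i\le j$ and
$j\ge1$, we have $\indic(x_i+x_j>0)=\epsilon_j$, where
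$\epsilon_j=\indic(x_j>0)$.

Let $S_j$ and $S'_j$ be the two functionals computed from the renormalized
weights of the points with index at most $j$. Then
$S_1=S'_1=\epsilon_1$. For $j\ge2$, put
$a=\theta F(\{x_1,\dots,x_{j-1}\})$ and $b=\theta F(\{x_j\})$. Splitting off
the last weight gives
$$
S_j-\epsilon_j\overset d=\beta_{a,b}^2\,(S_{j-1}-\epsilon_j),\qquad
S'_j-\epsilon_j\overset d=\beta_{\frac a2,\frac b2}\,
\beta_{\frac{a+1}2,\frac b2}\,(S'_{j-1}-\epsilon_j).
$$
The duplication formula $(a)_{2n}=4^n(a/2)_n((a+1)/2)_n$ shows that the two
multipliers have the same moments. By induction, $S_l\overset d=S'_l$.

For general $F$, replace it by empirical distributions. As in the proof of
Lemma~\ref{approx}, the moments of both sides are then linear combinations
of bounded $V$-statistics, and converge almost surely. This proves the
identity. Reflecting $Q'$ turns its right side into~(\ref{MW}), so the
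other claims follow from Theorems~\ref{main}, \ref{gauss}
and~\ref{invert}.
\end{proof}

\end{document}
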